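\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\p}{\partial}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\phi}{\varphi}

\title{Liouville theorem, inversions and rank one groups for homogeneous H\"ormander vector fields\thanks{MSC: 53C17, 53C18, 30C65. Keywords: conformal maps, Liouville theorem, H\"ormander vector fields, Grushin metrics.}}
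\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Liouville theorem for every system of dilation homogeneous H\"ormander vector fields in $\R^n$ of rank at least three: a conformal map between connected open sets is a composition of isometries, dilations and at most one inversion. No group structure is assumed, and the rank and the growth vector may vary from point to point. In lower rank, and for $n\ge3$, the same holds near the origin. An inversion exists exactly when the conformal algebra is the sum of a simple algebra of real rank one and a compact algebra. We also list the diagonal systems which have an inversion. The proofs rest on a continuation theorem for conformal vector fields through singular points and on a study of their minimal invariant sets.
\end{abstract}

\section{Introduction}

The aim of this paper is to determine the conformal maps of the control distance generated by an arbitrary homogeneous system of H\"ormander vector fields. These systems are the nilpotent approximations of sub-Riemannian manifolds at all points, regular or not \cite{Be}, and they include Carnot groups and Grushin spaces. We show that Liouville's theorem holds for the whole class as soon as the rank is at least three.

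Fix integers $1=w_1\le\dots\le w_n=:k$ and let
\[
\delta_t z=(t^{w_1}z_1,\dots,t^{w_n}z_n),\qquad E=\sum_i w_iz_i\p_{z_i}.
\]
A function $u$ has degree $j$ if $Eu=ju$, and a vector field $Y$ has degree $j$ if $[E,Y]=jY$. A \emph{homogeneous system} $\M$ is the space $\R^n$ together with polynomial vector fields $X_1,\dots,X_m$ of degree $-1$ whose iterated brackets span $\R^n$ at every point. We denote by $d$ the control distance, by $h=\sum_jX_j\otimes X_j$ the cometric, and by
\[
p=\dim\operatorname{span}\{X_1(0),\dots,X_m(0)\}
\]
the \emph{rank} of $\M$. A smooth diffeomorphism $f:\Omega\to\Omega'$ between open subsets of two systems $\M,\M'$ is \emph{conformal}, with factor $\lambda_f>0$, if
\begin{equation}\label{CR}
h(f^*\omega,f^*\omega)=\lambda_f^2\; h'(\omega,\omega)\circ f\qquad\text{for all 1-forms }\omega .
\end{equation}
Thus $f$ multiplies the length of horizontal vectors by $\lambda_f$. A vector field is conformal if its local flow is.

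There are three kinds of elementary maps. A \emph{similarity} is a real analytic conformal diffeomorphism of $\M$ onto $\M'$ with constant factor, that is, an isometry followed by a dilation. A \emph{translation} is the time one map of a polynomial conformal vector field all of whose terms have negative degree; it is an isometry. An \emph{inversion} is a real analytic conformal diffeomorphism of $\M\setminus\{0\}$ onto itself whose factor has degree $-2$. Our main result is the following.

\begin{theorem}\label{main}
Let $\M,\M'$ be homogeneous systems of rank at least $3$, and let $f:\Omega\to\Omega'$ be a conformal map between connected open subsets. Then, on $\Omega$,
\begin{equation}\label{form}
f=S\qquad\text{or}\qquad f=S\circ\sigma\circ\tau,
\end{equation}
where $S:\M\to\M'$ is a similarity, $\tau$ is a translation and $\sigma$ is an inversion of $\M$. The inversion, when it exists, is unique up to composition with a similarity.
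\end{theorem}

In particular, the conformal structure of an arbitrarily small open set determines the whole system, singular set included, up to isometry.

The theorem is modelled on a result of Morbidelli \cite{Mo}, who proved it for the Grushin fields $\p_{x_j}$, $(\alpha+1)|x|^\alpha\p_{y_i}$ in $\R^p\times\R^q$, with $p\ge3$ and any real $\alpha>0$. For integer $\alpha$ their cometric is that of a homogeneous system of rank $p$. These examples show that the bound on the rank is sharp. For $p\le2$ they are conformally flat where $x\ne0$, and a local translation of the variable $x^{\alpha+1}$ does not have the form \eqref{form}.

In low rank a Liouville theorem survives at the \emph{vertices}, by which we mean the images of the origin under translations.

\begin{theorem}\label{vertex}
Let $\M,\M'$ be homogeneous systems of any rank and of dimension $n\ge3$. A conformal map which takes a vertex $z_0$ of $\M$ to a vertex of $\M'$ has the form \eqref{form} near $z_0$.
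\end{theorem}

If $\M'=\M$, the image of a vertex is always a vertex. The next result says when the second alternative in \eqref{form} occurs.

\begin{theorem}\label{structure}
Let $n\ge3$. The Lie algebra $\g$ of polynomial conformal vector fields of $\M$ is finite dimensional, and one of the following holds.
\begin{description}
\item[\rm(A)] $\M$ has no inversion, and all fields in $\g$ generate similarities.
\item[\rm(B)] $\M$ has an inversion, and $\g=\fs\oplus\fc$, where $\fs$ is a simple ideal of real rank one and $\fc$ is a compact ideal generating isometries which fix the origin. The translations form the nilpotent Iwasawa group of $\fs$.
\end{description}
\end{theorem}

For \emph{diagonal} systems, in which each $X_j$ is a multiple of a coordinate field as in Franchi and Lanconelli \cite{FL}, case (B) can be made explicit. Write $z=(x_1,\dots,x_r)\in\R^{n_1}\times\dots\times\R^{n_r}$ and choose integers $e_1,\dots,e_{r-1}\ge2$. Give $x_j$ the weight $k_j=e_1\cdots e_{j-1}$ and set
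\begin{equation}\label{tower}
F_1=|x_1|^2,\quad F_{j+1}=F_j^{e_j}+|x_{j+1}|^2,\qquad a_1=1,\quad a_{j+1}=e_j^2F_j^{e_j-1}a_j .
\end{equation}
The $a_j$ are sums of squares, so $h=\sum_ja_j|\p_{x_j}|^2$ is the cometric of a diagonal system. We call it an \emph{iterated Grushin system}. For $r=1$ and $r=2$ we get the Euclidean and the Grushin spaces.

\begin{theorem}\label{diagonal}
Let $n\ge3$. Up to a change of coordinates commuting with dilations, the following are equivalent.
\begin{description}
\item[\rm(i)] $\M$ is diagonal and has an inversion.
\item[\rm(ii)] The map $\Phi(z)=\delta_{\|z\|^{-2}}z$ is conformal for some positive real analytic function $\|\cdot\|$ of degree $1$ on $\M\setminus\{0\}$.
\item[\rm(iii)] $\M$ is an iterated Grushin system.
\end{description}
In case {\rm(iii)} one can take $\|z\|=F_r^{1/(2k_r)}$.
\end{theorem}

For $r=2$, $\Phi$ is the inversion used by Monti and Morbidelli \cite{MM} to construct a Kelvin transform. In the diagonal case we can also drop the smoothness assumption and use the metric definition of \cite{Mo}.

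\begin{corollary}\label{metric}
Let $\M$ be diagonal, of rank at least $3$. Let $f$ be a homeomorphism between connected open subsets of $\M$ such that $\lim_{z'\to z}d(f(z'),f(z))/d(z',z)$ exists in $\left]0,+\infty\right[$ at every point $z$. Then either $f$ is the restriction of a similarity, or $\M$ is an iterated Grushin system in suitable coordinates and $f=S\circ\Phi\circ\tau$.
\end{corollary}

The proof in \cite{Mo} uses the Weyl tensor of the Riemannian metric defined off the singular set. In general there is no such metric, and there is no transitive group either. We argue in three stages.

First we show that in rank at least three a conformal vector field continues along every path, across singular points as well (Theorem \ref{continuation}). This holds on any real analytic sub-Riemannian manifold, and is a consequence of the involutivity of the characteristic variety. It follows that a local conformal map acts on the global algebra $\g$.

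Next we determine $\g$. Translations and dilations act cocompactly off the set of vertices, so the flows of $\g$ have minimal invariant sets there. By comparison with the nilpotent approximation at a point of such a set, we prove that the trajectories of that point are complete. This restricts the radical of $\g$.

Finally, the same completeness allows us to integrate a copy of $\mathfrak{sl}_2(\R)$ and to produce a global inversion. An induction on the dimension ends the proof.

Among earlier Liouville theorems in sub-Riemannian geometry, we recall that of Kor\'anyi and Reimann \cite{KR} for the Heisenberg group. The closest result, besides \cite{Mo}, is the theorem of Cowling and Ottazzi \cite{CO} for Carnot groups. It corresponds to the case of Theorems \ref{vertex} and \ref{structure} in which every point is a vertex, and our Lemma \ref{tame} adapts part of their algebraic argument. Payne \cite{Pa} treated Grushin metrics with $p=1$. On the smoothness of conformal maps see \cite{CC,CCLO}; for isometries at singular points see the recent paper \cite{YZZ}. At regular points, finite dimensionality of symmetry algebras, and its link with complex characteristics, belong to Tanaka's theory \cite{Ta,DR,Kr,OW}. Continuation of Killing fields goes back to Nomizu \cite{No}. The use of semialgebraic orbits of jets is borrowed from Gromov \cite{Gr}.

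Section \ref{prelim} contains the continuation theorem and some preliminary facts. In Section \ref{algebra} we study $\g$. Theorems \ref{main}--\ref{structure} are proved in Section \ref{liouville}, and diagonal systems are discussed in Section \ref{diag}. The standard results we use are stated in the appendix as (A1)--(A5).

\medskip\noindent{\bf Notation.} We write $\nabla u=h(du,\cdot)$, $\Lie$ for the Lie derivative and $\exp(tY)$ for the flow of $Y$. If $\fa$ is a space of vector fields, $\fa(z)$ is the space of their values at $z$. If $\fa$ is graded, $\fa_j$ is its part of degree $j$, and $\fa_{<0}$, $\fa_{\ge0}$, etc.\ have the obvious meaning. Analytic means real analytic.

\section{Preliminary facts on homogeneous systems}\label{prelim}

\subsection{Continuation of conformal vector fields}

A vector field $Y$ is conformal when $\Lie_Yh=-2\phi_Yh$ for some function $\phi_Y$, and it is a \emph{Killing field} when $\phi_Y=0$. For conformal $Y,Y'$ and $f$ we have
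\begin{equation}\label{cocycle}
\phi_{[Y,Y']}=Y\phi_{Y'}-Y'\phi_Y,\qquad \phi_{f_*Y}\circ f=\phi_Y+Y\log\lambda_f .
\end{equation}
Homogeneity plays no role in the following theorem.

\begin{theorem}\label{continuation}
Let $X_1,\dots,X_m$ be analytic H\"ormander vector fields near a point $z_0$. Assume that either
\begin{description}
\item[\rm(a)] $h$ has rank at least $3$ at $z_0$, or
\item[\rm(b)] $h$ has rank $2$ near $z_0$, and some $[X_i,X_j](z_0)$ is not horizontal.
\end{description}
Then, near $z_0$, the smooth conformal vector fields are analytic and form a locally constant sheaf of finite rank.
\end{theorem}

\begin{proof}
We extend all coefficients to a small complex neighborhood of $z_0$. By (A1), it is enough to find H\"ormander vector fields which, as functions on the cotangent bundle, vanish on the characteristic variety of our equations. Indeed, their brackets then vanish on it too, so that it lies in the zero section.

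In case (a) we may assume $h^{11}\neq0$, and the equations are $\Lie_Yh=\big((\Lie_Yh)^{11}/h^{11}\big)h$. If a vector $v\ne0$ is in the kernel of the principal symbol at $\xi$, then
\begin{equation}\label{symbol}
h\xi\otimes v+v\otimes h\xi=c\,h
\end{equation}
for some number $c$. The left side has rank at most $2$. Hence $c=0$, and then $h\xi=0$. So the fields $\nabla z_1,\dots,\nabla z_n$ vanish on the characteristic variety. They span the horizontal space at each real point, and by (A2) they satisfy H\"ormander's condition.

In case (b), take an analytic orthonormal horizontal frame $Z_1,Z_2$. Let $Z=Z_1+iZ_2$ and $T=[Z,\bar Z]$; the fields $Z,\bar Z,T$ are independent. The equations are $[Y,Z]=aZ$ and $[Y,\bar Z]=b\bar Z$, where $a,b$ are the corresponding components of the left sides. By the Jacobi identity they imply $[Y,T]\equiv(a+b)T$ modulo $Z,\bar Z$, and we add this equation to the system. A vector $v\neq0$ in the kernel of the symbol satisfies
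\[
Z(\xi)v=a_0Z,\qquad \bar Z(\xi)v=b_0\bar Z,\qquad T(\xi)v\equiv(a_0+b_0)T \mod Z,\bar Z
\]
for some numbers $a_0,b_0$. If $Z(\xi)\ne0$, then $v$ is a multiple of $Z$, $a_0\ne0$ and $b_0=0$, against the third relation. Thus $Z(\xi)=0$, and likewise $\bar Z(\xi)=0$.
\end{proof}

\subsection{Polynomial conformal vector fields}

From now on $\M$ is a homogeneous system. Brackets of length at least two have no components of weight one. So there are exactly $p$ coordinates of weight one, and for them $h(dz_i,dz_j)$ is a constant positive definite matrix. Hence $h$ has rank at least $p$ everywhere. It also follows that $\phi_Y$ is a polynomial of degree $j$ for $Y\in\g_j$. Since $\phi_E=1$, we have
\[
\g=\bigoplus_{j\ge-k}\g_j,\qquad \g_0=\R E\oplus\fm,
\]
where $\fm$ and $\g_{<0}$ consist of Killing fields. The fields in $\g_{\le0}$ preserve the space of polynomials of degree at most $k$. They are therefore complete and generate similarities. For fields in $\g_{<0}$ the flow is polynomial in time.

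\begin{lemma}\label{killing}
{\rm(a)} A nonzero field in $\g_{<0}$ vanishes nowhere.

{\rm(b)} The fields in $\fm$ act on polynomials, and on $\g$, semisimply and with imaginary eigenvalues.

{\rm(c)} A polynomial Killing field of positive degree is zero.
\end{lemma}

\begin{proof}
Closed $d$-balls are compact, by homogeneity. A Killing field with a zero preserves the balls centered at that zero, so it is complete and its trajectories are bounded. In (a) they are also polynomial, hence constant. In (b) the flow preserves each space of homogeneous polynomials and the supremum norm on the unit ball. So it is bounded on these spaces, and therefore on each $\g_j$.

In (c), let $Y$ have degree $j>0$. The closure of $\{\exp(sY)\}$ in the isometry group of $d$ is a compact abelian group. Dilations act on it continuously by conjugation, and this action is trivial because the dual group is discrete. Thus $\exp(t^jsY)=\exp(sY)$ for all $s$ and all $t>0$, and $Y=0$.
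\end{proof}

By (a), the translation group acts freely. Solving degree by degree, one writes each field $E+P$, $P\in\g_{<0}$, as $\tau_*E$ for a unique translation $\tau$. Moreover $E$ vanishes only at $0$, and all fields in $\g_{\ge0}$ vanish there. Therefore
\begin{equation}\label{vert}
z\text{ is a vertex}\iff E(z)\in\g_{<0}(z)\iff\dim\g(z)=\dim\g_{<0}.
\end{equation}

\begin{lemma}\label{global}
Let $n\ge3$. Then $\g$ is finite dimensional. Every germ of a smooth conformal field at a vertex belongs to $\g$. If $p\ge3$, the same is true at every point.
\end{lemma}

\begin{proof}
By H\"ormander's condition, the generic rank of $h$ is at least $2$, and if it equals $2$ the horizontal plane field is not integrable. So Theorem \ref{continuation} applies on a dense open dilation invariant set $U$. In particular $\dim\g<\infty$.

Let $Y$ be a conformal germ at $0$. The homogeneous terms of its Taylor series lie in $\g$, so finitely many are nonzero. After subtracting them, we may assume that $Y$ is flat at $0$. Take a short ray $\{\delta_tz:0<t<1\}\subset U$. The conformal fields $(\Lie_E)^jY$, $j\ge0$, satisfy a nontrivial linear relation near one point of the ray, hence along all of it by Theorem \ref{continuation}. Along the ray this is an Euler differential equation, which has no nonzero flat solution. Thus $Y=0$ near $0$.

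If $p\ge3$, Theorem \ref{continuation} applies everywhere. As $\R^n$ is simply connected, each germ extends to a global analytic conformal field, which is polynomial by the above.
\end{proof}

By Lemma \ref{global} and \eqref{vert}, a conformal map between open subsets of the same system, $n\ge3$, takes vertices to vertices.

\subsection{Quotients}\label{quot}

The coefficients of the $X_j$ do not depend on the variables of top weight $k$. So $\g_{-k}$ consists of all constant fields in these variables. Given $0\ne P\in\g_{-k}$, we write $z=(v,y)$ with $P=\p_y$, after a linear change of coordinates. The $X_j$ project to a homogeneous system $\V=\M/P$ in the variables $v$. If $k\ge2$, it has the same rank as $\M$. A conformal map with $f_*P=P'\in\g'_{-k'}$ is locally of the form
\[
f(v,y)=(\bar f(v),y+b(v)),
\]
where $\bar f$ is conformal from $\V$ to $\V'=\M'/P'$, with the same factor as $f$.

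\begin{lemma}\label{lift}
If $\bar f$ is the restriction of a similarity, then locally so is $f$.
\end{lemma}

\begin{proof}
Identify $\V'$ with $\V$ by this similarity, and let $H_i$ be the gradient of $v_i$ in $\V$. By \eqref{CR},
\[
H_ib=\lambda^2h'(dy',dv_i)-h(dy,dv_i)=:\beta_i,
\]
and $\beta_i$ is analytic on all of $\V$. On an open subset of $\V\times\R$ the fields $H_i+\beta_i\p_s$ are tangent to the graphs $s=b(v)+\text{const}$. By analyticity, their brackets span at most $n-1$ dimensions everywhere. By (A2) this span projects onto $T\V$. So it is the kernel of $ds-\omega$, where $\omega$ is a closed analytic 1-form on $\V$ extending $db$. Thus $b$ extends analytically to $\V$, and $f$ extends to an analytic diffeomorphism of $\M$ onto $\M'$. By analyticity, \eqref{CR} holds everywhere with the same constant factor.
\end{proof}

We shall also need the systems of dimension two. With weights $(1,l)$ we have $X_j=\alpha_j\p_x+\beta_jx^{l-1}\p_t$ for some constants $\alpha_j,\beta_j$. A homogeneous change of coordinates gives
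\begin{equation}\label{plane}
h=\p_x^2+l^2x^{2l-2}\p_t^2 .
\end{equation}

\section{The conformal algebra}\label{algebra}

Throughout this section $n\ge3$ is fixed.

\subsection{Tame subalgebras}

Call a graded subalgebra of $\g$ \emph{tame} if its nilradical, which is graded, lies in $\g_{\le0}$.

\begin{lemma}\label{tame}
Let $\fa$ be tame.

{\rm(a)} If $\fa_{>0}\ne0$, then $\fa$ is the direct sum of a simple ideal $\fs$ of real rank one and an ideal $\fc\subset\fm$. Moreover $\fs$ contains a field $D=E+R$, with $R\in\fm$ central in $\g$.

{\rm(b)} For any $Y\in\fa$, the number of eigenvalues of $\ad Y$ on $\fa$ with negative real part is either $0$ or $\dim\fa_{<0}$.
\end{lemma}

\begin{proof}
(a) The derivation $\ad E$ maps the radical $\fr$ into the nilradical, so $\fr_{>0}=0$. By (A5) there is a graded Levi factor, and one of its simple ideals $\fs$ has $\fs_{>0}\ne0$. Let $D\in\fs$ be the element with $\ad D=\ad E$ on $\fs$. It has degree $0$, so $D=cE+R$ with $R\in\fm$, and $c=1$ by Lemma \ref{killing}(b). As a hyperbolic element of $\fs$, $D$ has real eigenvalues in every finite dimensional $\fs$-module. Hence $\ad R=0$ on $\g$.

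The trace of $\ad D$ on $\fr$ vanishes, so $\fr\subset\fa_0$. The other simple ideals commute with $D$ and also lie in $\fa_0$. Their sum with $\fr$ is an ideal $\fc$. The centralizer of $\fc$ in $\fs$ is an ideal containing $D$. Hence $[\fs,\fc]=0$, and so $\fc\subset\fm$. Finally, the centralizer of $D$ in $\fs$ is $\R D\oplus(\fs\cap\fm)$, so $\fs$ has real rank one.

(b) If $\fa_{>0}=0$, then $\ad Y$ is block triangular, and the eigenvalues of the block $\fa_j$ have real part $j\phi_Y$. If $\fa_{>0}\ne0$, the hyperbolic part of the $\fs$-component of $Y$ is conjugate to a nonnegative multiple of $D$.
\end{proof}

We shall prove the following statement by descending induction on $\nu\ge1$.

\begin{quote}
$(*_\nu)$\quad For every homogeneous system of dimension $n$, every graded subalgebra $\fa\subset\g$ with $\dim\fa_{<0}\ge\nu$ is tame.
\end{quote}

\noindent By Lemma \ref{killing}(a), $(*_{n+1})$ is vacuous.

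\subsection{Minimal sets}\label{minsets}

Call a graded subalgebra $\fh\subset\g$ \emph{admissible} if $\fh_{<0}\ne0$ and $\fh$ contains a field $D=E+R$ with $R\in\fm$ and $[R,\fh]=0$. Let $N=\exp\fh_{<0}$, and let $B=N\exp(\R D)$, a group of similarities. As in \eqref{vert}, the map $\tau\mapsto\tau_*D$ is a diffeomorphism of $N$ onto $D+\fh_{<0}$, and
\[
\Sigma:=N\cdot0=\{z:D(z)\in\fh_{<0}(z)\}.
\]
This is a closed submanifold, homeomorphic to $N$, to which $\fh$ is tangent. Put $\M_\fh=\M\setminus\Sigma$. We note three facts.

First, every $B$-orbit in $\M_\fh$ meets the compact set $C=\{z:d(z,0)=d(z,\Sigma)=1\}$. Second, $B$ acts properly on $\M_\fh$. Indeed, if $z$ and $bz$ stay in a compact subset, then the ratio $d(bz,\Sigma)/d(z,\Sigma)$ of $b$ is bounded above and below, and $b(0)$ is bounded. The action is also free, since $B$ has no nontrivial compact subgroup. Third, the homomorphism $b\mapsto b_*\in GL(\fh)$ is proper, because $b$ is recovered from the eigenvalues of $b_*$ and from $b_*D$.

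A subset of $\M_\fh$ is \emph{invariant} if it is preserved by the local flows of $\fh$. Closed will mean closed in $\M_\fh$. In the next two statements $\fh$ is admissible, $\nu=\dim\fh_{<0}$, and \emph{we assume} $(*_{\nu+1})$.

\begin{lemma}\label{isotropy}
Let $z_0\in\M_\fh$. Let $Y$ be a formal conformal vector field at $z_0$ with $Y(z_0)=0$ and $[Y,\fh]\subset\fh$. Then $\ad Y$ acts on $\fh$ semisimply and with imaginary eigenvalues.
\end{lemma}

\begin{proof}
Let $\ff\supset\fh$ be the normalizer of $\fh$ in the algebra of formal conformal fields at $z_0$. Take privileged coordinates at $z_0$ as in (A3), and mark with a hat the objects belonging to the nilpotent approximation. Let $\ff^j\subset\ff$ consist of the fields with no terms of degree less than $j$ for the new weights. The leading term of a formal conformal field is conformal for $\hat h$. So $\fa=\bigoplus_j\ff^j/\ff^{j+1}$ is a graded subalgebra of $\hat\g$, and in particular $\dim\ff<\infty$.

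By Lemma \ref{killing}(a), $\ff^0$ consists exactly of the fields of $\ff$ which vanish at $z_0$. Since $z_0\notin\Sigma$,
\[
\dim\fa_{<0}=\dim\ff(z_0)\ge\dim\fh(z_0)\ge\nu+1 .
\]
Hence $\fa$ is tame.

We claim that $\fa_0\subset\hat\fm$. Otherwise some $Y'\in\ff^0$ has leading term in $\hat E+\hat\fm$. The eigenvalues of $\ad Y'$ on $\ff^j/\ff^{j+1}$ have real part $j$. Grading $\ff$ by these real parts, we obtain a Lie algebra isomorphism $\ff\cong\fa$. But $\ad D$ maps $\ff$ into $\fh$, so it has exactly $\nu$ eigenvalues with negative real part on $\ff$. Since $0<\nu<\dim\fa_{<0}$, this contradicts Lemma \ref{tame}(b). The claim is proved. By Lemma \ref{tame}(a) it implies $\fa_{>0}=0$, that is, $\ff^1=0$.

Let now $Y=Y_s+Y_n$ be the Jordan decomposition of the formal field $Y$. On each space of jets of tensors, $\Lie_{Y_n}$ is the nilpotent part of $\Lie_Y$, hence a polynomial in it. So $Y_n$ preserves $\fh$ and the space of multiples of $h$, which gives $Y_n\in\ff^0$. Its term of degree $0$ lies in $\hat\fm$ and acts nilpotently on homogeneous polynomials, so it is zero. Thus $Y_n\in\ff^1=0$ and $\ad Y$ is semisimple. Its eigenvalues on $\ff$ are those of an element of $\hat\fm$ on $\fa$, and these are imaginary.
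\end{proof}

\begin{proposition}\label{complete}
Every nonempty closed invariant subset of $\M_\fh$ contains a point $z_0$ such that $\exp(tY)z_0$ is defined for all $t\in\R$ and $Y\in\fh$. Moreover, if $\M_\fh\ne\emptyset$, there is a compact set $\mathcal K\subset GL(\fh)$ such that $e^{\ad Y}\in B_*\mathcal K$ for all $Y\in\fh$.
\end{proposition}

\begin{proof}
Nonempty closed invariant sets meet $C$. By Zorn's lemma, the given set contains a minimal one, say $A$. Fix $z_0\in A$.

For $l\ge1$, let $\mathcal R_l$ be the set of triples $(z,z',\alpha)\in\M_\fh\times\M_\fh\times GL(\fh)$ with the following property. There are a germ of diffeomorphism $f$ with $f(z)=z'$ and a function $\mu$ such that
\begin{equation}\label{jets}
f_*h-\mu h=O(|\cdot-z'|^l),\qquad f_*Y-\alpha Y=O(|\cdot-z'|^l)\quad\text{for all }Y\in\fh .
\end{equation}
Such triples can be composed and inverted, and each composition of local flows of $\fh$ provides one. The conditions involve only $l$-jets and the data are polynomial, so $\mathcal R_l$ is semialgebraic.

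\smallskip
\emph{Step 1. The group $H_l=\{\alpha:(z_0,z_0,\alpha)\in\mathcal R_l\}$ is compact for large $l$.}
By (A4), $H_l$ is a closed subgroup with finitely many components. These groups decrease, so their Lie algebras are eventually constant. Let $a$ belong to all of them. The group $H_l$ is the image of the Lie group of pairs $(j^lf,\alpha)$ satisfying \eqref{jets} with $z=z'=z_0$. The preimages of $a$ in the Lie algebras of these groups form an inverse system of nonempty finite dimensional affine spaces, and such a system has nonempty limit. Differentiating \eqref{jets}, we obtain a formal conformal field $Y$ with $Y(z_0)=0$ and $a=-\ad Y$ on $\fh$. By Lemma \ref{isotropy}, $\{e^{ta}\}$ is relatively compact. A noncompact connected Lie group has a closed noncompact one parameter subgroup, so Step 1 follows. Fix such an $l$.

\smallskip
\emph{Step 2. A bound along the orbit of $z_0$.}
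Choose a closed invariant semialgebraic set $\Gamma\supset A$ of least dimension. Let $O$ be the set of $z\in\Gamma$ such that $(z_0,z,\alpha)\in\mathcal R_l$ for some $\alpha$. For $z\in O$ these $\alpha$ form a coset of $H_l$. So
\[
\rho(z)=\sup\{|\alpha|+|\alpha^{-1}|:(z_0,z,\alpha)\in\mathcal R_l\}
\]
is a finite semialgebraic function on the invariant set $O$. Let $O'$ be the set of points of $\M_\fh$ in every neighborhood of which $\rho$ is unbounded. It is closed and semialgebraic. It is invariant, because a local flow map changes $\alpha$ by a constant matrix. It is contained in the union of $\overline O\setminus O$ and the discontinuity set of $\rho$, so $\dim O'<\dim O\le\dim\Gamma$ by (A4).

By the choice of $\Gamma$ we have $A\not\subset O'$, and by minimality $A\cap O'=\emptyset$. Thus $\rho$ is bounded on $O\cap A\cap C$. Let $\mathcal K$ be the compact set of matrices $\alpha$ for which $|\alpha|+|\alpha^{-1}|$ does not exceed this bound.

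\smallskip
\emph{Step 3. Conclusion.} Let $Y\in\fh$. As long as $\exp(tY)z_0$ exists, choose $b_t\in B$ taking it into $C$. By Step 2,
\[
(b_t)_*\,e^{-t\ad Y}\in\mathcal K .
\]
For bounded $t$, therefore, $b_t$ stays in a compact subset of $B$, and $\exp(tY)z_0\in b_t^{-1}C$ stays in a compact subset of $\M_\fh$. Both assertions follow.
\end{proof}

\subsection{The induction}

\begin{proposition}\label{alltame}
Statement $(*_\nu)$ holds for all $\nu\ge1$. In particular $\g$ is tame, and Proposition \ref{complete} holds for every admissible $\fh$.
\end{proposition}

\begin{proof}
Assume $(*_{\nu+1})$, and suppose that $\fa$ is not tame and $\dim\fa_{<0}=\nu$. Let $\fu$ be the sum of $\fa_{<0}$ and the nilradical of $\fa$. It is a graded subalgebra with $\fu_{>0}\ne0$. The nilradical acts trivially on the composition factors of $\fa$, so every element of $\fu$ acts nilpotently on $\fa$. In particular $\fu_0\subset\fm$. The algebra $\fh=\fu\oplus\R E$ is admissible, with $\dim\fh_{<0}=\nu$.

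Suppose first that $\M_\fh=\emptyset$, so that $N$ is transitive. Let $K\in\fu$ be nonzero, of least positive degree. For $P\in\fu_{<0}$, the field $[P,K]\in\fu_{\le0}$ is Killing, so $P\phi_K=0$ by \eqref{cocycle}. Thus $\phi_K$ is constant, hence zero. This contradicts Lemma \ref{killing}(c).

Suppose now that $\M_\fh\ne\emptyset$. Let $U=\exp(\ad\fu)$, a closed unipotent subgroup of $GL(\fh)$ normalized by dilations. By Proposition \ref{complete}, for each $u\in U$ there are $\tau\in N$ and $t>0$ with $(\delta_t)_*\tau_*u\in\mathcal K$. This matrix has the same eigenvalues as $(\delta_t)_*$, so $t$ and $1/t$ are bounded independently of $u$. Hence $N_*\backslash U$ is compact. It is also diffeomorphic to a Euclidean space, so $U=N_*$. This gives $[E,\fu]=[E,\fu_{<0}]$, against $\fu_{>0}\ne0$.
\end{proof}

\section{Proof of the Liouville theorem}\label{liouville}

We prove Proposition \ref{inversion} and Theorem \ref{vertex} together, by induction on $n\ge3$. For $n\ge4$ the proposition uses the theorem in dimension $n-1$. The theorem uses the proposition in dimension $n$.

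\subsection{Construction of the inversion}

Assume $\g_{>0}\ne0$, and let $\g=\fs\oplus\fc$ and $D=E+R$ be as in Lemma \ref{tame}. Take $0\ne P\in\g_{-k}$ and a Cartan involution $\theta$ of $\fs$ with $\theta D=-D$. Then $P$, $D$ and $K=\theta P\in\g_k$ span an admissible subalgebra $\fh\cong\mathfrak{sl}_2(\R)$. In the coordinates of Subsection \ref{quot}, the set $\Sigma$ of Subsection \ref{minsets} is the line $\ell=\{v=0\}$.

\begin{proposition}\label{inversion}
The fields of $\fh$ are complete on $\M\setminus\ell$. There is an inversion $\sigma$ of $\M$ with $\sigma_*\g=\g$ and $\sigma_*D=-D$.
\end{proposition}

\begin{proof}
Let $G\supset B$ be the simply connected group which acts locally by the flows of $\fh$. Put $T=P+K$. We scale $P$ so that $\exp(2\pi T)$ generates the center of $G$. Then $\exp(\pi T)$ is a Weyl element: it takes $D$ to $-D$.

\smallskip
\emph{Step 1. The group $G$ acts on $\M\setminus\ell$.}
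Let $\mathcal B$ be the set of points of $\M\setminus\ell$ whose $T$-trajectory is not defined on the whole of $[0,2\pi]$. It is closed, and forward $T$-trajectories do not leave it.

It is also $B$-invariant. Indeed, for $b\in B$ the Iwasawa decomposition gives
\[
\exp(sT)\,b=b(s)\exp(\psi(s)T),
\]
where $b(s)\in B$ and $\psi$ is an increasing diffeomorphism of $[0,2\pi]$. If $bz\notin\mathcal B$, then the curve $b(s)^{-1}\exp(sT)bz$ is the $T$-trajectory of $z$, reparametrized by $\psi$. So $z\notin\mathcal B$.

The quotient $\mathsf Z=B\backslash(\M\setminus\ell)$ is a compact manifold, and the projection $\Pi$ onto it has a smooth section because $B$ is contractible. Projecting $T$ along this section, we get a vector field $W$ on $\mathsf Z$. Each $b_*T$ is a positive multiple of $T$ modulo $P$ and $D$, so $d\Pi(T)$ is everywhere a positive multiple of $W$. Therefore the closed set $\Pi(\mathcal B)$ is forward invariant under $W$.

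If $\mathcal B\ne\emptyset$, then $\Pi(\mathcal B)$ contains a nonempty $\omega$-limit set. Its preimage is a closed invariant subset of $\mathcal B$, which contradicts Proposition \ref{complete}. Hence $\mathcal B=\emptyset$. The same argument applies to $-T$, so $T$ is complete on $\M\setminus\ell$. Since $P$ and $D$ are complete too, Step 1 follows from (A5). The action is analytic and conformal.

\smallskip
\emph{Step 2. Every central element $\zeta\in G$ acts as the restriction of a similarity of $\M$.}
Since $\zeta$ commutes with $B$, its factor is $B$-invariant, hence bounded above and below. It induces an analytic conformal diffeomorphism $\bar\zeta$ of $\V\setminus\{0\}$, where $\V=\M/P$. By Lemma \ref{lift} and analyticity, it suffices to show that $\bar\zeta$ is a similarity.

If $n\ge4$, we apply Theorem \ref{vertex} at a nonzero vertex of $\V$. By analyticity, $\bar\zeta$ has the form \eqref{form} throughout. The second alternative is excluded, since the factor would tend to $0$ at infinity.

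If $n=3$, then $\V$ is given by \eqref{plane}. For $l=1$, a conformal automorphism of the punctured Euclidean plane with bounded factor is a similarity. For $l\ge2$, fields of degree $0$ on $\V$ have real eigenvalues. By Lemma \ref{killing}(b), $R$ then projects to $0$, and $\bar\zeta$ commutes with dilations. It permutes the half planes $\pm x>0$, each of which is conformal to the upper half plane through $w=t+i|x|^l$. On each of them it thus reads $w\mapsto cw$ or $w\mapsto-c\bar w$, with $c>0$. By continuity along $x=0$, the formula is the same on both. Hence $\bar\zeta(x,t)=(\pm c^{1/l}x,\pm ct)$, a similarity.

\smallskip
\emph{Step 3. The map $\sigma=\exp(\pi T)$ extends to an inversion.}
For $s\ne0$, the Bruhat decomposition gives an identity in $G$ of the form
\[
\sigma\exp(sP)=\zeta\,b\,\exp(s'K),\qquad \zeta\text{ central},\quad b\in B,\quad s'\in\R.
\]
Since $K(0)=0$, Step 2 shows that the right side is an analytic conformal map on a full neighborhood of $0$. So $\sigma$ extends across $\ell\setminus\{0\}$ as a local conformal diffeomorphism, and the same holds for $\sigma^{-1}$. On $\g$ we have $\sigma_*=e^{-\pi\ad T}$, so $\sigma_*D=-D$ and $\sigma_*R=R$. In particular the extensions omit the value $0$, and $\sigma$ is a diffeomorphism of $\M\setminus\{0\}$. Finally $\sigma_*E=-E-2R$, and \eqref{cocycle} gives $E\log\lambda_\sigma=-2$.
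\end{proof}

\subsection{Conclusion of the argument}

Let $f:\Omega\to\Omega'$ be as in Theorem \ref{main} or Theorem \ref{vertex}. In the second case we take for $\Omega$ a small neighborhood of $z_0$. By Lemma \ref{global}, $f_*\g=\g'$. We first reduce both theorems to the case
\begin{equation}\label{normal}
f_*\g_{\le0}=\g'_{\le0}.
\end{equation}
The algebra $\g$ is unimodular if and only if $\g_{>0}\ne0$. So if $\g_{>0}=0$, then $\g'_{>0}=0$ and \eqref{normal} holds.

Otherwise $f_*$ takes $\fs$ to $\fs'$ and $\fc$ to $\fc'$. Hence $\mathfrak q=f_*^{-1}\g'_{\le0}$ is the sum of $\fc$ and a minimal parabolic subalgebra of $\fs$. If $\mathfrak q\ne\g_{\le0}$, then by (A5) there is a translation $\tau$ with $\tau_*\mathfrak q=\g_{\ge0}$. The fields in $\g'_{\le0}$ have no common zero, so $0\notin\tau(\Omega)$. Since $\sigma_*\g_{\ge0}=\g_{\le0}$, the map $f\circ(\sigma\circ\tau)^{-1}$ satisfies \eqref{normal}. Recall also that $\sigma\circ\tau$ takes vertices to vertices.

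It remains to show that a map satisfying \eqref{normal} is the restriction of a similarity. For such a map $c=\phi_{f_*E}$ is constant, and by \eqref{cocycle}
\begin{equation}\label{euler}
E\log\lambda_f=c-1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{vertex}]
After composing with translations, we may assume $z_0=0$ and $f(0)=0$. Evaluating \eqref{euler} at $0$ we get $c=1$, so $\lambda_f$ is constant near $0$. Moreover $f_*E$ vanishes at $0$, so it lies in $\g_0'$. Hence the components of $f$ are annihilated by a nonzero polynomial in $E$. As in Lemma \ref{global}, their Taylor series are finite and the flat remainders vanish. Thus $f$ is polynomial, and so is $f^{-1}$ by symmetry. Therefore $f$ is the restriction of a similarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
If $\g_{>0}\ne0$, then (B) follows from Proposition \ref{alltame}, Lemma \ref{tame} and Proposition \ref{inversion}. If $\g_{>0}=0$, the preceding proof shows that an inversion would have constant factor near a nonzero vertex. This is impossible, so (A) holds.
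\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We argue by induction on $n$ and assume \eqref{normal}. The operator $\ad f_*E$ is block triangular on $\g'_{\le0}$, and the eigenvalues of the block $\g'_j$ have real part $cj$. Comparing with $\ad E$, we find $c>0$. Looking at the eigenvalues of least real part, we also find
\[
f_*\g_{-k}=\g'_{-k'}.
\]
If $k=1$ or $k'=1$, both spaces have dimension $n$. Then both systems are Euclidean, and $f$ is affine, hence a similarity. This covers the case $n=3$.

Otherwise take $0\ne P\in\g_{-k}$ and $P'=f_*P$. The quotients $\V,\V'$ have dimension $n-1$ and rank at least $3$. By induction, the map $\bar f$ induced near any point of $\Omega$ has the form \eqref{form}. Suppose that $\bar f=S\circ\sigma\circ\tau$, where now $\sigma$ and $\tau$ act on $\V$. Its factor $\lambda$ is analytic on $\V$ minus a point, and satisfies \eqref{euler} there. On the other hand, for $v\ne0$ and $t\to+\infty$,
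\[
t^2\lambda(\delta_tv)=\lambda_S\,\lambda_\sigma(\delta_{1/t}\,\tau\,\delta_tv)\longrightarrow\lambda_S\,\lambda_\sigma(v).
\]
This forces $c=-1$, a contradiction. So $\bar f$ is a similarity. By Lemma \ref{lift}, $f$ agrees with a similarity near each point. Since $\Omega$ is connected and similarities are analytic, it is the same similarity everywhere.

Finally, let $\sigma_1$ be any inversion. Its factor is not constant, so $\sigma_1=S\circ\sigma\circ\tau$ with $0\notin\tau(\M\setminus\{0\})$. Hence $\tau$ is the identity.
\end{proof}

\section{Diagonal vector fields}\label{diag}

\begin{proof}[Proof of Theorem \ref{diagonal}]
Let $\|\cdot\|$ be positive, analytic and of degree $1$ on $\M\setminus\{0\}$. In the polar coordinates $s=\log\|z\|$, $\vartheta=\delta_{1/\|z\|}z$, the tensor $e^{2s}h$ is independent of $s$, and $\Phi$ is the reflection $s\mapsto-s$. This changes the sign of the mixed terms and preserves the others, which do not all vanish. So $\Phi$ is conformal if and only if the mixed terms are zero, that is,
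\begin{equation}\label{radial}
\nabla F=\mu E\quad\text{for some function }\mu,\qquad\text{where }F=\|z\|^{2k}.
\end{equation}
In this case $\lambda_\Phi=\|z\|^{-2}$, and $\Phi$ is an inversion.

\smallskip
\emph{Step 1: {\rm(iii)} implies {\rm(i)}.} Induction on $r$ in \eqref{tower} gives $\nabla F_r=(2/k_r)a_rE$.

\smallskip
\emph{Step 2: {\rm(i)} implies {\rm(ii)}.} Let $y=z_n$ and $P=\p_y$, and take $D=E+R$ and $K$ as in Proposition \ref{inversion}. Rescale $K$ so that $[P,K]=\frac2kD$. The reflection $\iota(v,y)=(v,-y)$ is an isometry commuting with dilations. It preserves $\fs$, so it fixes $D$ and $R$. As $[P,R]=0$, it follows that $D=ky\p_y+\bar D$, where $\bar D$ is a field in the variables $v$. Next, $[P,K+\iota_*K]=0$, and $\ad P$ is injective on $\g_k$ by the representation theory of $\mathfrak{sl}_2$. Thus $\iota_*K=-K$. Integrating $[P,K]=\frac2kD$ in $y$, we find
\[
K=(y^2-F_0(v))\,\p_y+\tfrac2k\,y\bar D,
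\]
where $F_0$ is a polynomial of degree $2k$. Since $[R,K]=0$, we have $RF_0=0$.

Along a trajectory of $K$ we have $\dot F_0=4yF_0$ and $\dot y=y^2-F_0$. If $F_0(v)\le0$ for some $v\ne0$, the trajectory of $(v,1)$ blows up, against Proposition \ref{inversion}. So $F=y^2+F_0$ is positive away from $0$. Let $a=h(dy,dy)$. The mixed components of $\Lie_Kh=-2\phi_Kh$ read $\nabla F_0=\frac2ka\bar D$, whence
\[
\nabla F=\tfrac2k\,aD .
\]
To obtain \eqref{radial}, we must show that $R=0$. If not, choose a complex homogeneous polynomial $u\ne0$ of least degree such that $Ru=i\omega u$ for some real $\omega\ne0$. The flow of $R$ preserves $h$ and has constant Jacobian, so it commutes with $\Delta=\operatorname{div}\nabla$. Since $\Delta$ lowers the degree, $\Delta u=0$. Then $\operatorname{Im}(\bar u\nabla u)$ is divergence free, and
\[
0=\int e^{-F}\operatorname{Im}\big(\bar u\,h(dF,du)\big)\,dz=\frac{2\omega}k\int e^{-F}a|u|^2\,dz .
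\]
This is absurd, because $a\ge0$ and $a\not\equiv0$.

\smallskip
\emph{Step 3: {\rm(ii)} implies {\rm(iii)}.} We use induction on $n\ge1$. If $k=1$ or $n\le2$, every system is an iterated Grushin system; see \eqref{plane}. Let $n\ge3$ and $k\ge2$. For $0\neq P\in\g_{-k}$, the chain rule and \eqref{cocycle} give
\[
K:=\Phi_*P=FP-\tfrac1k(PF)E,\qquad \phi_K=-\tfrac1kPF .
\]
By Lemma \ref{global}, applied at a nonzero vertex, and by analyticity, $K\in\g$. Since $FP=K-\phi_KE$, the function $F$ is a polynomial. So is $\mu$ in \eqref{radial}, because $\mu z_1$ and $\mu z_2$ are.

Now write $z=(v,y)$, where $y$ collects all the variables of weight $k$. After completing the square, $F=|y|^2+F_0(v)$, with $F_0>0$ for $v\ne0$. The coefficients of $h$ do not depend on $y$. Comparing powers of $y$ in \eqref{radial}, we see that $\mu=\mu(v)$ and
\[
h(dy_i,dy_j)=\tfrac k2\,\mu\,\delta_{ij},\qquad h(dy_i,dv_j)=0,\qquad\nabla F_0=\mu E\ \text{ in the variables }v .
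\]
By induction, the quotient system in the variables $v$ is an iterated Grushin system, say with $r$ blocks. Its cometric is invertible on a dense set, and both $\nabla F_0$ and $\nabla F_r$ are parallel to $E$. Therefore $F_0=cF_r^e$, with $e=k/k_r$. Rescaling $F$ and $y$, we may take $c=1$. The number $e$ is an integer. This is clear for $r=1$, while for $r\ge2$ the polynomial $F_r$ has no repeated factor. Finally $\frac k2\mu=e^2F_r^{e-1}a_r$, which is \eqref{tower}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metric}]
Let $\Omega$ be the domain of $f$. The set $U=\{\det h\ne0\}$ is open and dense, and there $d$ is locally a Riemannian distance. As in \cite{Mo}, we use Ferrand's theorem \cite{Fe} that conformal homeomorphisms of smooth Riemannian manifolds are smooth. By Theorem \ref{main}, on each component $\Omega_1$ of the dense open set $\Omega\cap U\cap f^{-1}(U)$, the map $f$ agrees with a map $f_1$ of the form \eqref{form}. Since $\sigma(z)\to\infty$ as $z\to0$, continuity of $f$ shows that $f_1$ is defined, and equals $f$, on $\overline{\Omega_1}\cap\Omega$. As $f_1$ preserves the rank of $h$, the set $\Omega_1$ is a whole component of $\Omega\cap U$.

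Outside a closed set of codimension at least two, which does not disconnect $\Omega$, the complement of $U$ is an analytic hypersurface $\{u=0\}$, with $du\ne0$. It remains to compare the maps $f_1,f_2$ found on its two sides. By H\"ormander's condition, we may work near a point where $\nabla u\ne0$. The analytic conformal map $g=f_2^{-1}\circ f_1$ fixes the hypersurface pointwise. It preserves its sides, because $f$ is injective.

If $g$ is not the identity, then $g(z)=z+u^jY(z)$ with $j\ge1$ and $Y\ne0$ at some point of the hypersurface. If $j\ge2$, the terms of order $u^{j-1}$ in \eqref{CR} give \eqref{symbol} with $\xi=du$ and $v=Y$, which is impossible. If $j=1$, then \eqref{CR} says that the symmetric product of $Y$ and $2\nabla u+h(du,du)Y$ is a multiple of $h$, hence zero. This gives $du(Y)=-2$, so $g$ exchanges the sides, which is again impossible. Thus $f_1=f_2$, and $f$ has the form \eqref{form} on $\Omega$. Theorem \ref{diagonal} and the uniqueness of the inversion finish the proof.
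\end{proof}

\begin{remark}
Outside the diagonal class, systems with an inversion come in continuous families. Let $J$ be a skew symmetric $p\times p$ matrix of norm at most $1$, and let $A=(I+J^2)^{1/2}$. In $\R^p\times\R$ consider the fields
\[
\p_{x_j}+2(Jx)_j\p_t,\qquad 2(Ax)_j\p_t,\qquad j=1,\dots,p .
\]
They give a Grushin space for $J=0$ and the Heisenberg group for $J^2=-I$. Put $r=|x|^2$, $\vartheta=x/|x|$ and $w=t+ir$. If $\mathcal J$ is the field $\vartheta\mapsto J\vartheta$ on the unit sphere and $h_S$ is the round cometric, then
\[
r\,h=4(r\p_r)^2+4\big(r\p_t+\tfrac12\mathcal J\big)^2+(h_S-\mathcal J^2).
\]
The first two terms are the lift of a hyperbolic cometric for the connection $d\vartheta=J\vartheta\,dt/(2r)$. The map $w\mapsto-1/w$ adds $2\,d\arg w$ to $dt/r$, and the rotation $e^{(\arg w)J}$ compensates for this. Hence
\[
\sigma(x,t)=\big(|w|^{-1}e^{(\arg w)J}x,\,-|w|^{-2}t\big)
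\]
is an inversion, with factor $|w|^{-1}$, for every $J$. We do not have an explicit list of all the non-diagonal systems in case (B) of Theorem \ref{structure}.
\end{remark}

\section*{Appendix}

The following standard results were used above.

\smallskip\noindent{\bf(A1)} \emph{Characteristic variety} \cite{SKK,Ga,Ka}. Consider a linear system of first order equations with holomorphic coefficients, and the coherent $\mathcal D$-module $\mathcal M$ which it presents. The characteristic variety of $\mathcal M$ is contained in the set of covectors at which the principal symbol is not injective. If two holomorphic functions vanish on this variety, so does their Poisson bracket. If the variety lies in the zero section, then $\mathcal M$ is locally isomorphic to $\mathcal O^r$ as a $\mathcal D$-module. In that case the smooth solutions on real open sets, being the homomorphisms from $\mathcal M$ to $C^\infty$, are analytic and form a locally constant sheaf of rank $r$.

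\smallskip\noindent{\bf(A2)} \emph{Nagano's theorem} \cite{Na}. A Lie algebra of analytic vector fields has an integral manifold through each point. Consequently, if two families of analytic fields span the same subspace at every point and one satisfies H\"ormander's condition, so does the other.

\smallskip\noindent{\bf(A3)} \emph{Nilpotent approximation} \cite{Be}. At any point of a H\"ormander system there are polynomial local coordinates, with positive integer weights, in which the Taylor series of $X_j$ is the sum of a field $\hat X_j$ of degree $-1$ and of terms of nonnegative degree. The $\hat X_j$ form a homogeneous system of the same dimension.

\smallskip\noindent{\bf(A4)} \emph{Semialgebraic sets} \cite{BCR}. Sets defined by first order formulas in polynomial inequalities are semialgebraic, and have finitely many components. If $O\neq\emptyset$ is semialgebraic, then $\overline O\setminus O$ and the discontinuity set of a semialgebraic function on $O$ have smaller dimension than $O$. In particular, a semialgebraic subgroup of a linear group is closed.

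\smallskip\noindent{\bf(A5)} \emph{Lie theory.} A finite dimensional graded real Lie algebra has a graded Levi factor \cite{Ms}. In a simple algebra of real rank one, the unipotent radical of a minimal parabolic subgroup acts transitively on the other minimal parabolic subalgebras; this is the Bruhat decomposition \cite{Kn}. A finite dimensional Lie algebra of vector fields which is spanned by complete fields integrates to an action of the simply connected group \cite{Pl}.

\begin{thebibliography}{99}\small

\bibitem{Be} A. Bella\"iche, The tangent space in sub-Riemannian geometry, in \emph{Sub-Riemannian Geometry}, Progr. Math. 144, Birkh\"auser, 1996, 1--78.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{CCLO} L. Capogna, G. Citti, E. Le Donne, A. Ottazzi, Conformality and $Q$-harmonicity in sub-Riemannian manifolds, \emph{J. Math. Pures Appl.} 122 (2019), 67--124.

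\bibitem{CC} L. Capogna, M. Cowling, Conformality and $Q$-harmonicity in Carnot groups, \emph{Duke Math. J.} 135 (2006), 455--479.

\bibitem{CO} M. G. Cowling, A. Ottazzi, Conformal maps of Carnot groups, \emph{Ann. Acad. Sci. Fenn. Math.} 40 (2015), 203--213.

\bibitem{DR} B. Doubrov, O. Radko, Graded nilpotent Lie algebras of infinite type, \emph{J. Lie Theory} 20 (2010), 525--541.

\bibitem{FL} B. Franchi, E. Lanconelli, H\"older regularity theorem for a class of linear nonuniformly elliptic operators with measurable coefficients, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 10 (1983), 523--541.

\bibitem{Ga} O. Gabber, The integrability of the characteristic variety, \emph{Amer. J. Math.} 103 (1981), 445--468.

\bibitem{Gr} M. Gromov, Rigid transformations groups, in \emph{G\'eom\'etrie diff\'erentielle (Paris, 1986)}, Travaux en Cours 33, Hermann, 1988, 65--139.

\bibitem{Ka} M. Kashiwara, \emph{$D$-modules and Microlocal Calculus}, Amer. Math. Soc., 2003.

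\bibitem{Kn} A. W. Knapp, \emph{Lie Groups Beyond an Introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{KR} A. Kor\'anyi, H. M. Reimann, Quasiconformal mappings on the Heisenberg group, \emph{Invent. Math.} 80 (1985), 309--338.

\bibitem{Kr} B. Kruglikov, Finite-dimensionality in Tanaka theory, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 75--90.

\bibitem{Fe} J. Lelong-Ferrand, Geometrical interpretations of scalar curvature and regularity of conformal homeomorphisms, in \emph{Differential Geometry and Relativity}, Reidel, 1976, 91--105.

\bibitem{MM} R. Monti, D. Morbidelli, Kelvin transform for Grushin operators and critical semilinear equations, \emph{Duke Math. J.} 131 (2006), 167--202.

\bibitem{Mo} D. Morbidelli, Liouville theorem, conformally invariant cones and umbilical surfaces for Grushin-type metrics, \emph{Israel J. Math.} 173 (2009), 379--402; arXiv:math/0607153.

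\bibitem{Ms} G. D. Mostow, Fully reducible subgroups of algebraic groups, \emph{Amer. J. Math.} 78 (1956), 200--221.

\bibitem{Na} T. Nagano, Linear differential systems with singularities and an application to transitive Lie algebras, \emph{J. Math. Soc. Japan} 18 (1966), 398--404.

\bibitem{No} K. Nomizu, On local and global existence of Killing vector fields, \emph{Ann. of Math.} 72 (1960), 105--120.

\bibitem{OW} A. Ottazzi, B. Warhurst, Contact and 1-quasiconformal maps on Carnot groups, \emph{J. Lie Theory} 21 (2011), 787--811.

\bibitem{Pl} R. S. Palais, A global formulation of the Lie theory of transformation groups, \emph{Mem. Amer. Math. Soc.} 22 (1957).

\bibitem{Pa} K. R. Payne, Singular metrics and associated conformal groups underlying differential operators of mixed and degenerate types, \emph{Ann. Mat. Pura Appl.} 185 (2006), 613--625.

\bibitem{SKK} M. Sato, T. Kawai, M. Kashiwara, Microfunctions and pseudo-differential equations, in Lecture Notes in Math. 287, Springer, 1973, 265--529.

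\bibitem{Ta} N. Tanaka, On differential systems, graded Lie algebras and pseudo-groups, \emph{J. Math. Kyoto Univ.} 10 (1970), 1--82.

\bibitem{YZZ} Z. Yan, H. Zhang, S. Zhang, The full isometry group of a sub-Riemannian manifold, arXiv:2612.41773.

\end{thebibliography}
\end{document}
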